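\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}

\newcommand{\rchi}{\widetilde{\chi}}
\newcommand{\zero}{\widehat 0}
\newcommand{\one}{\widehat 1}

\title[Partition posets by double counting]
{Equivariant Euler characteristics of partition posets by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive M\o ller's formula for the equivariant Euler characteristics of the
partition poset from Weisner's theorem and one double count.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Pi_n$ be the lattice of partitions of $[n]=\{1,\dots,n\}$ under
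refinement, and let $\Pi_n^*$ be what remains when its bottom $\zero$ and its
top $\one$ are deleted. The symmetric group $\Sigma_n$ acts on both from the
right. Let $C_r(\Sigma_n)$ be the set of $r$-tuples of pairwise commuting
permutations of $[n]$. The reduced equivariant Euler characteristics of
$\Pi_n^*$, in the sense of Atiyah and Segal \cite{AS}, are the numbers
\[
  \rchi_r(\Pi_n^*,\Sigma_n)
  =\frac1{n!}\sum_{X\in C_r(\Sigma_n)}\rchi\bigl((\Pi_n^*)^X\bigr),
\]
where $\rchi$ is the reduced Euler characteristic and the superscript $X$
selects the partitions invariant under every entry of $X$. This note gives a
short proof of the following theorem of M\o ller.

\begin{thm}[{\cite[Theorem 1.1]{M}}]\label{thm:main}
For all $n\ge2$ and $r\ge1$,
\[
  \rchi_r(\Pi_n^*,\Sigma_n)=\frac1n\,(a*b_r)(n).
\]
\end{thm}

Here $(f*g)(n)=\sum_{d\mid n}f(d)g(n/d)$ is Dirichlet convolution,
$a(n)=(-1)^{n+1}$, and $b_r$ is the multiplicative function with prime power
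values
\[
  b_r(p^e)=(-1)^e\,p^{\binom e2}\binom re_p .
\]
The Gaussian coefficient $\binom re_p$ counts the subspaces of dimension $e$
in $\mathbf F_p^r$. We also allow $r=0$, where $b_0=(1,0,0,\dots)$ is the unit
for convolution.

The proof in \cite{M} evaluates the sum term by term.\footnote{All references
to \cite{M} are to the arXiv text. The longer journal version was not
available to me.} It shows that the fixed poset of an abelian subgroup is
contractible unless the subgroup acts freely, and treats the free case by
inverting a matrix of equivariant Stirling numbers. It then sums over
conjugacy classes of subgroups, using their normalizers, automorphism groups,
generating tuples and M\"obius functions. The individual terms can also be
obtained from Hanlon \cite{H} for $r=1$ and from Arone and Brantner \cite{AB}
for all $r$, but this still leaves the summation over subgroups.

None of these steps is needed below. We prove directly that the numbers
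$c_r(n)=n\rchi_r(\Pi_n^*,\Sigma_n)$, with $c_r(1)=1$, satisfy
\[
  c_r(n)=\sum_{d\mid n}d^{\,r}c_{r+1}(n/d),
\]
so that the only poset whose Euler characteristic has to be computed is
$\Pi_n^*$ itself. The recurrence is implicit in the Dirichlet series that
M\o ller deduces from his theorem \cite[\S4]{M}. What is new, as far as I
know, is its direct proof.

\section{M\"obius numbers of invariant partitions}

The M\"obius function of a finite lattice $L$ is defined by $\mu(\pi,\pi)=1$
and $\sum_{\pi\le\sigma\le\tau}\mu(\pi,\sigma)=0$ for $\pi<\tau$. Passing to
the opposite lattice interchanges its two arguments. Philip Hall's theorem
\cite[Propositions 3.8.5, 3.8.6]{S} says that
$\mu(\zero,\one)=\rchi(L-\{\zero,\one\})$ when $\zero\ne\one$.

\begin{lemma}[Weisner \cite{W}]\label{lem:weisner}
If $\omega\ne\zero$ in a finite lattice, then
$\sum_{\pi\vee\omega=\one}\mu(\zero,\pi)=0$.
\end{lemma}

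\begin{proof}
For $\tau\ge\omega$ put $f(\tau)=\sum_{\pi\vee\omega=\tau}\mu(\zero,\pi)$.
Then $\sum_{\omega\le\sigma\le\tau}f(\sigma)=\sum_{\pi\le\tau}\mu(\zero,\pi)=0$,
since $\tau\neq\zero$. By induction on $\tau$, all values of $f$ are zero.
\end{proof}

We recall its standard application to the partition lattice.

\begin{cor}[{\cite[Example 3.10.4]{S}}]\label{cor:classical}
In $\Pi_n$ we have $\mu(\zero,\one)=(-1)^{n-1}(n-1)!$.
\end{cor}

\begin{proof}
Call this number $\mu_n$, so that $\mu_1=1$. For $n\ge2$, apply
Lemma~\ref{lem:weisner} to the opposite lattice and to
$\omega=\{[n-1],\{n\}\}$. The solutions of $\pi\wedge\omega=\zero$ are $\zero$
and the $n-1$ partitions whose only non-singleton block is a pair $\{i,n\}$.
For the latter, $[\pi,\one]\cong\Pi_{n-1}$. Hence $\mu_n+(n-1)\mu_{n-1}=0$.
\end{proof}

Let $X$ be a tuple of permutations of a nonempty finite set. Permutations act
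on partitions by lattice automorphisms, so the $X$-invariant partitions form a
sublattice containing $\zero$ and $\one$. Write $\mu_X(\pi)$ for
$\mu(\zero,\pi)$ computed in this sublattice. Call a partition
\emph{$y$-cyclic} if the permutation $y$ permutes its blocks in a single
cycle.

\begin{cor}\label{cor:cyclic}
Let $r\geq 0$ and $(X,y)=(x_1,\dots,x_r,y)\in C_{r+1}(\Sigma_n)$. Then
\[
  \sum_{\substack{\pi\in\Pi_n^{(X,y)}\\ \pi\ \text{$y$-cyclic}}}
  \mu_{(X,y)}(\pi)=
  \begin{cases}
    \mu_X(\one) & \text{if } y=1,\\
    0 & \text{if } y\ne1.
  \end{cases}
\]
\end{cor}

\begin{proof}
If $y=1$, then $\Pi_n^{(X,y)}=\Pi_n^X$ and only $\one$ is $y$-cyclic. If
$y\ne1$, let $\omega\ne\zero$ be the partition into the cycles of $y$. It lies
in $\Pi_n^{(X,y)}$ because each $x_i$ commutes with $y$. For $\pi$ in this
lattice, the blocks of $\pi\vee\omega$ are the sets $\bigcup_j By^j$ with $B$
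a block of $\pi$. So $\pi$ is $y$-cyclic exactly when $\pi\vee\omega=\one$,
and Lemma~\ref{lem:weisner} applies.
\end{proof}

\begin{exmp}
Take $r=0$, $n=4$ and $y=(1\,2)(3\,4)$. The $y$-cyclic partitions are $13|24$,
$14|23$ and $1234$. Their M\"obius numbers $\mu_y$ are $-1$, $-1$ and $2$.
\end{exmp}

\section{Equivariant Euler characteristics of partition posets}

For $r\ge0$ and $n\ge1$ define
\[
  c_r(n)=\frac1{(n-1)!}\sum_{X\in C_r(\Sigma_n)}\mu_X(\one).
\]
By Hall's theorem, $c_r(n)=n\rchi_r(\Pi_n^*,\Sigma_n)$ for $n\ge2$, as in the
introduction. The only $0$-tuple is the empty one, so
Corollary~\ref{cor:classical} says that $c_0=a$.

The next proof uses the familiar description of an imprimitive action by its
restriction to one block. Abdesselam, Brunialti, Doan and Velie \cite{ABDV}
cut up transitive commuting tuples in a similar way in their proof of a
formula of Bryan and Fulman \cite{BF}. Both of those papers also argue by
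induction on the length of the tuple.

\begin{prop}\label{prop:rec}
For all $r\ge0$ and $n\ge1$ we have
$c_r(n)=\sum_{d\mid n}d^{\,r}c_{r+1}(n/d)$.
\end{prop}

\begin{proof}
Consider the triples $(X,y,\pi)$ in which $(X,y)\in C_{r+1}(\Sigma_n)$ and
$\pi\in\Pi_n^{(X,y)}$ is $y$-cyclic. Give such a triple the weight
$\mu_{(X,y)}(\pi)$. By Corollary~\ref{cor:cyclic}, the total weight is
$(n-1)!\,c_r(n)$.

Now count the triples in which $\pi$ has $d$ blocks. These blocks are
$B,By,\dots,By^{d-1}$, where $B$ is the one containing $1$, so $n=dm$ with
$m=|B|$. Give the point $ty^j$ the coordinates $(t,j)$, for $t\in B$ and
$0\le j<d$. A coordinate system of this kind amounts to an $m$-set $B\ni1$ and
a bijection $B\times\{1,\dots,d-1\}\to[n]-B$, and these can be chosen in
\[
  \binom{n-1}{m-1}(n-m)!=\frac{(n-1)!}{(m-1)!}
\]
ways. Fix one such choice. In the triples that give rise to it, $\pi$ is the
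partition into the layers $B\times\{j\}$, and $y$ has the form
\[
  (t,j)y=(t,j+1)\quad(j<d-1),\qquad (t,d-1)y=(tz,0),
\]
where $z=y^d|_B$ may be any permutation of $B$.

Since $x_i$ takes $B$ to one of the layers, it factors uniquely as
$x_i=u_iy^{e_i}$ with $0\le e_i<d$ and $Bu_i=B$. Put $v_i=u_i|_B$. By the form
of $y$, the permutation $u_i$ commutes with $y$ if and only if
\[
  (t,j)u_i=(tv_i,j)\ \text{ for all $t,j$},\qquad\text{and}\qquad v_iz=zv_i.
\]
When these conditions hold, the $x_i$ preserve $\pi$, and they commute with
one another if and only if the $v_i$ do. Thus the triples with the given
coordinates correspond bijectively to the choices of
$(e_1,\dots,e_r)\in\{0,\dots,d-1\}^r$ and of a commuting $(r+1)$-tuple
$(V,z)=(v_1,\dots,v_r,z)$ of permutations of $B$.

It remains to find the weights. A partition below $\pi$ is $y$-invariant
exactly when it repeats the same $z$-invariant partition $\lambda$ of $B$ in
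every layer. It is then $x_i$-invariant exactly when $\lambda$ is
$v_i$-invariant. So the interval $[\zero,\pi]$ in $\Pi_n^{(X,y)}$ is
isomorphic to the lattice of $(V,z)$-invariant partitions of $B$, and the
triple has weight $\mu_{(V,z)}(\one)$. The triples with $d$ blocks therefore
have total weight
\[
  \frac{(n-1)!}{(m-1)!}\;d^{\,r}\sum_{(V,z)\in C_{r+1}(\Sigma_m)}
  \mu_{(V,z)}(\one)=(n-1)!\,d^{\,r}c_{r+1}(m).
\]
Sum over $d\mid n$ and divide by $(n-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\iota_r(n)=n^r$, so that Proposition~\ref{prop:rec} reads
$\iota_r*c_{r+1}=c_r$. The Gaussian Pascal rule
$\binom{r+1}e_p=\binom re_p+p^{r+1-e}\binom r{e-1}_p$ \cite[\S1.3]{S} gives
\[
  b_{r+1}(p^e)=b_r(p^e)-p^r\,b_r(p^{e-1}),\qquad e\ge1.
\]
Hence $(\iota_r*b_{r+1})(p^e)=\sum_{j=0}^e p^{r(e-j)}b_{r+1}(p^j)$ telescopes
to $b_r(p^e)$, and $\iota_r*b_{r+1}=b_r$ by multiplicativity. So $c_r$ and
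$a*b_r$ obey the same recurrence in $r$, and both equal $a$ for $r=0$. Since
$\iota_r(1)=1$, convolution with $\iota_r$ is injective. By induction,
$c_r=a*b_r$ for all $r$.
\end{proof}

The recurrence also explains the product of zeta functions found by M\o ller:
each additional permutation contributes one factor.

\begin{cor}[{\cite[\S4]{M}}]
For $r\ge1$ we have the identity of formal Dirichlet series
\[
  \sum_{n\ge1}\frac{c_r(n)}{n^s}
  =(1-2^{1-s})\prod_{i=1}^{r-1}\frac1{\zeta(s-i)}.
\]
\end{cor}

\begin{proof}
The series of $c_0=a$ is $(1-2^{1-s})\zeta(s)$. By
Proposition~\ref{prop:rec}, passing from $c_i$ to $c_{i+1}$ divides the series
by $\zeta(s-i)$.
\end{proof}

\end{document}
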